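\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Ising susceptibility at the complex critical point]
{Asymptotic analysis of the Ising susceptibility at the complex critical point $\sinh 2\beta=\ii$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the zero-field susceptibility of the isotropic square-lattice Ising model near the complex temperatures $\sinh2\beta=\pm\ii$, where the two circles of Fisher zeros cross. In each of the three phases, the susceptibility has a complete non-tangential asymptotic expansion in powers and logarithms; Orrick, Nickel, Guttmann and Perk expected that no expansion exists. In the two ordered phases it diverges like $(1+u)^{-3/2}|\log(1+u)|$, $u=e^{-4\beta}$, with an explicit positive amplitude. This proves the exponent $3/2$ found by series analysis and disproves the conjectured pure power law. In the paramagnetic phase the limit is finite. The scaling limit of the two-point function is computed as well.
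\end{abstract}

\maketitle

\section{Introduction}

We study the zero-field susceptibility of the nearest-neighbor Ising model on $\Z^2$ as a function of the complex variable $s=\sinh2\beta$. Let
\[
\mathsf C(M,N)=\langle\sigma_{0,0}\sigma_{M,N}\rangle-\langle\sigma_{0,0}\rangle^2
\]
be the truncated two-point function of the ferromagnet with unit couplings, in the plus state at inverse temperature $\beta$. The reduced susceptibility is
\[
\chi=\sum_{(M,N)\in\Z^2}\mathsf C(M,N).
\]
It is denoted by $\chi_{\rm P}$ in the paramagnetic phase $0<s<1$ and by $\chi_{\rm F}$ in the ferromagnetic phase $s>1$. For $s>1$, the same sum with the factor $(-1)^{M+N}$ inserted is the susceptibility $\chi_{\rm A}$ of the ordered antiferromagnet.

These functions continue analytically to non-real $s$ on their respective sides of the unit circle, which is the locus of the zeros of the partition function \cite{fisher}. Four points of the circle are distinguished. The points $s=\pm1$ are the physical critical points. Our subject is the other pair, $s=\pm\ii$, or equivalently $u=e^{-4\beta}=-1$. There the two circles formed by the zeros in the plane of $e^{2\beta}$ intersect, and all phases meet.

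Two predictions have been made about these points. Enting, Guttmann and Jensen \cite{egj} and Matveev and Shrock \cite{ms} analyzed low-temperature series and found a divergence with exponent $3/2$. The law proposed in \cite{ms} for both ordered phases is
\begin{equation}\label{eq:MS}
\chi\sim A\,(1+u)^{-3/2},\qquad u\to-1,
\end{equation}
and it is argued there that $\chi_{\rm P}$ stays finite. Later, Nickel \cite{nickel} found that the terms of the form factor expansion of $\chi$ have singularities which become dense on $|s|=1$. Orrick, Nickel, Guttmann and Perk \cite[Sec.~3.2]{ongp} noticed that these singularities approach $\ii$ much faster than they approach $1$, and with much larger amplitudes. In their words, this ``suggests that an asymptotic expansion about $s=i$ is not possible, but this has not been proved''.

We know of no rigorous result on the full susceptibility at $s=\pm\ii$. The two-particle term is explicit \cite{wmtb}. The three- and four-particle terms were examined in \cite{zbhm} by means of differential equations guessed from long series, and logarithms occur in their local behavior. The regularity theorem of Tracy and Widom \cite{tw} concerns individual terms and excludes these points. We show that a complete expansion does exist, and that the exponent in \eqref{eq:MS} is right while the law itself fails by a logarithmic factor.

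The strategy has parallels in the analysis by Siegl and \v Stampach \cite{ss} of the Jacobi matrix with weights $1,2\alpha,3,4\alpha,\dots$, a matrix which also arises from the corner transfer matrix of the Ising model \cite{tp}. In \cite{ss}, the Fourier series of a Jacobian elliptic function solves the problem for a real modulus. The formulas are then continued in the modulus, in particular to a non-physical range where the spectrum is real again, and asymptotics are read off from integrals of high powers of $\sn$ over a period. Here the continuation leads to a negative modulus, the integrals are multiple, and the Fourier series of $\sn$ inverts the singular part of the operator which sums them.

Section~\ref{sec:gen} recalls the form factor expansion and proves a polynomial bound for $\chi$ up to the unit circle. This reduces everything to imaginary $s$. For such $s$, the correlations are written in Section~\ref{sec:neg} as Fredholm determinants, and in Section~\ref{sec:det} these determinants are expanded to all orders, uniformly in $M$ and $N$.

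The main results are in Section~\ref{sec:low}. With $\varepsilon=1-s^{-4}$, the correlations turn out to scale with $\varepsilon|M^2-N^2|$ rather than with the Euclidean distance (Theorem~\ref{thm:scaling}). Both $\chi_{\rm F}$ and $\chi_{\rm A}$ have expansions
\begin{equation}\label{eq:main}
\chi\sim\varepsilon^{-3/4}\sum_{j=0}^\infty\Big(A_j\log\frac1\varepsilon+A_j'\Big)\varepsilon^{j}
+\sum_{j=0}^\infty\varepsilon^{j/2}P_j(\log\varepsilon)
\end{equation}
with polynomials $P_j$ and an explicit $A_0>0$ (Theorem~\ref{thm:low}). Section~\ref{sec:high} treats $\chi_{\rm P}$, for which only the second sum is present (Theorem~\ref{thm:high}). The expansions hold in every non-tangential sector; we claim nothing about tangential approach or about convergence. The appendix collects the identities for elliptic functions that we use.

\section{General properties of $\chi$}\label{sec:gen}

Put $\sqrt k=s$ if $|s|<1$ and $\sqrt k=1/s$ if $|s|>1$, and let
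\[
\varepsilon=1-k^2,\qquad E=s+s^{-1}.
\]
Powers and logarithms of $\varepsilon$ are principal. The letters $c$ and $C$ denote positive constants which may change from line to line.

For $z\notin[-1,1]$, let $\zeta(z)$ be the solution of $\zeta+\zeta^{-1}=2z$ in the unit disk. For $E\notin[-2,2]$ and $n\geq1$, the $n$-particle form factor is
\begin{equation}\label{eq:Fn}
F_n(M,N)=\frac1{n!}\oint_{|Y_1|=1}\!\!\cdots\oint_{|Y_n|=1}\ \prod_{i<j}H_{ij}\ \prod_{j=1}^n\frac{X_j^{|M|}Y_j^{|N|}}{X_j^{-1}-X_j}\,\frac{\dd Y_j}{\pi\ii Y_j},
\end{equation}
where $X_j=\zeta\big(E-(Y_j+Y_j^{-1})/2\big)$ and
\begin{equation}\label{eq:H}
H_{ij}=-\frac{X_iX_j}{Y_iY_j}\Big(\frac{Y_i-Y_j}{1-X_iX_j}\Big)^2
=\frac{X_i-X_j}{1-X_iX_j}\,\frac{Y_i-Y_j}{1-Y_iY_j}.
\end{equation}
It is holomorphic in $E$. The expansion of Wu, McCoy, Tracy and Barouch \cite{wmtb}, in the form due to Palmer and Tracy \cite{pt} and Yamada \cite{yamada}, states that
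\begin{equation}\label{eq:ff}
\mathsf C(M,N)=
\begin{cases}
\varepsilon^{1/4}\sum_{n\geq2\text{ even}}F_n(M,N), & s>1,\\[1mm]
s^{-1}\varepsilon^{1/4}\sum_{n\text{ odd}}F_n(M,N), & 0<s<1;
\end{cases}
\end{equation}
see also \cite[Sec.~3.1]{ongp} and \cite[App.~A]{tw}.

\begin{prop}\label{prop:crude}
There is $E_0>2$ such that $\sum_{M,N}\sum_{n\geq1}|F_n(M,N)|$ converges locally uniformly in the union of $\C\setminus\R$ and $\{|E|>E_0\}$. For $0<|\Im E|\leq1/2$, its sum is at most $|\Im E|^{-C}$.
\end{prop}

\begin{proof}
If $|E|$ is large, move the contours to $|Y_j|=1/2$. There the $X_j$ are small and $|H_{ij}|\leq1$, so $|F_n|\leq 2^{-|M|-|N|}/n!$.

By complex conjugation, it remains to consider $\Im E=2b>0$. The first expression in \eqref{eq:H} allows us to shrink the circles slightly. Substitute $Y_j=\zeta(z_j)$, so that $X_j=\zeta(E-z_j)$ and $z_j$ runs over a thin ellipse around $[-1,1]$. By the second expression in \eqref{eq:H}, the integrand is holomorphic in each $z_j$ off the segments $[-1,1]$ and $E+[-1,1]$, and it is $O(|z_j|^{-2})$ at infinity. Each ellipse may therefore be replaced by the line $\Im z_j=b$.

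On this line, $X_j$ and $Y_j$ lie in the lower half of the unit disk and have modulus at most $e^{-\arsinh b}$. For two points of that half-disk,
\[
|1-XX'|^2-|X-X'|^2=(1-|X|^2)(1-|X'|^2)+4\Im X\Im X'\geq0 .
\]
Hence $|H_{ij}|\leq1$. By the Cauchy--Schwarz inequality, the measure $(X^{-1}-X)^{-1}\dd Y/(\pi\ii Y)$ has total variation
\[
\frac1{2\pi}\int_{\Im z=b}\frac{|\dd z|}{|z^2-1|^{1/2}\,|(E-z)^2-1|^{1/2}}
\leq\frac1{2\pi}\int_{\Im z=b}\frac{|\dd z|}{|z^2-1|}\leq C\log(2+b^{-1}).
\]
Thus $\sum_{n\geq1}|F_n(M,N)|\leq(2+b^{-1})^{C}e^{-(|M|+|N|)\arsinh b}$, and both claims follow.
\end{proof}

So \eqref{eq:ff} provides the analytic continuations of $\mathsf C(M,N)$, $\chi_{\rm P}$, $\chi_{\rm F}$ and $\chi_{\rm A}$ to non-real $s$. The symmetries of the square persist by the identity theorem. In particular, $\mathsf C(M,N)$ depends only on
\[
a=|M+N|,\qquad b=|M-N|.
\]
A pair of integers $a,b\geq0$ of equal parity comes from $\varpi_a\varpi_b$ lattice points, where $\varpi_0=1$ and $\varpi_a=2$ for $a\geq1$.

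The points $\sqrt k=\pm\ii$ are exchanged by conjugation, so we consider only $\sqrt k=\ii(1-\varepsilon)^{1/4}$. Non-tangential approach means that $\varepsilon\to0$ with $|\arg\varepsilon|\leq\phi$ for some $\phi<\pi/2$.

\begin{cor}\label{cor:sector}
If $\chi_{\rm P}$, $\chi_{\rm F}$ or $\chi_{\rm A}$ has an asymptotic expansion of the form \eqref{eq:main} as $\varepsilon\to0+$, then the expansion holds uniformly for non-tangential approach.
\end{cor}

\begin{proof}
Let $\phi<\phi'<\pi/2$ and let $r_m(\varepsilon)$ be a remainder which is $O(\varepsilon^m)$ for $\varepsilon>0$. Since $E=-\ii\varepsilon/2+O(\varepsilon^2)$, Proposition~\ref{prop:crude} gives $r_m=O(|\varepsilon|^{-C})$ for $|\arg\varepsilon|\leq\phi'$, with an exponent $C$ independent of $m$. Apply the two-constants theorem to $z\mapsto r_m(|\varepsilon|z)$ in the domain $\{1/2<|z|<2,\ |\arg z|<\phi'\}\setminus[3/4,3/2]$. It yields $r_m=O(|\varepsilon|^{cm-C})$ for $|\arg\varepsilon|\leq\phi$, with $c>0$ independent of $m$. Since $m$ is arbitrary, this is the claim.
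\end{proof}

\section{The case of negative modulus}\label{sec:neg}

\subsection{Preliminaries}

For $0<k<1$, write $S(p)=\sqrt k\,\sn(p,k)$. In Yamada's parametrization, $H_{ij}=S(p_i-p_j)^2$ and $X_jY_j^{\pm1}=S(p_j\pm\ii K'/4)^2$; see \cite{yamada} and \cite[Eqs.~(3.3), (3.12)]{ongp}, whose variable is $2p$. For $M\geq|N|$, formula \eqref{eq:Fn} becomes
\begin{equation}\label{eq:yamada}
F_n=\frac1{n!}\Big(\frac{\sqrt k}\pi\Big)^n\int_{[0,2K]^n}\prod_{i<j}S(p_i-p_j)^2\prod_{j=1}^n S\big(p_j+\tfrac{\ii K'}4\big)^aS\big(p_j-\tfrac{\ii K'}4\big)^b\,\dd p_j .
\end{equation}

We continue this identity in $\tau=\ii K'/K$. In the variable $\pi p/(2K)$, by \eqref{eq:theta}, the function $S$ is $\vartheta_1/\vartheta_4$, the interval is $[0,\pi]$, the shifts are $\pm\pi\tau/8$, and the prefactor is $(\vartheta_2\vartheta_3/\pi)^n/n!$. So the right-hand side is holomorphic for $\Im\tau>0$. Consequently, \eqref{eq:yamada} holds in the component of $\{|k(\tau)|<1\}$ containing the positive imaginary axis. This component contains all $\tau$ with large imaginary part, and hence the half-line $\Re\tau=2$. The translation $\tau\mapsto\tau+2$ multiplies $\sqrt k$ and $S$ by $\ii$, and changes the shift $\ii K'/4$ into $\ii K'/4+K/2$.

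From now on, $\sqrt k=\ii\sqrt\kappa$ with $0<\kappa<1$, and
\[
\ell=\frac{\pi K(\kappa)}{K'(\kappa)},\qquad \nu=e^{-\ell},\qquad B(t)=\sqrt\kappa\,\sn\Big(\frac{K'(\kappa)t}\pi,\kappa\Big),\qquad\gamma=2B'(0).
\]
The function $B$ is odd and $2\ell$-antiperiodic, and $|B|\leq1$ on $\R$. By \eqref{eq:kprod}, $\varepsilon=1-\kappa^2$ is a holomorphic function of $\nu$ with
\begin{equation}\label{eq:eps}
\varepsilon=16\nu+O(\nu^2).
\end{equation}
The substitution $t=\pi(p+K/2)/K'$ gives the following formula.

\begin{prop}\label{prop:cont}
If $\sqrt k=\ii\sqrt\kappa$ and $M\geq|N|$, then $F_n=\Phi_n$ for even $n$ and $F_n=\ii^{a+b+1}\Phi_n$ for odd $n$, where
\begin{align*}
\Phi_n&=\frac1{n!}\Big(\frac\gamma{2\pi}\Big)^n\int_{[-\ell,\ell]^n}\prod_{i<j}B(t_i-t_j)^2\prod_{j=1}^nW(t_j)\,\dd t_j,\\
W(t)&=B\big(t+\tfrac{\ii\pi}4\big)^aB\big(t-\ell-\tfrac{\ii\pi}4\big)^b .
\end{align*}
\end{prop}

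In \eqref{eq:yamada}, both factors of the weight are small near the same point of the period. After the continuation they are small near the opposite points $0$ and $\ell$. The mass of $W$ thus lies on two separate arcs, and this is what distinguishes $s=\ii$ from $s=1$.

\subsection{Fredholm determinants}

Fix a smooth function $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,1/2]$, $\psi=0$ on $[2,\infty)$, and $\psi(\xi)^2+\psi(1/\xi)^2=1$ for $\xi>0$. Let
\[
\mathcal D=\big\{(\delta,\rho)\in[0,\tfrac12]^2\times(0,\infty)\ \big|\ \delta_1\delta_2\rho\leq\tfrac14\big\}.
\]
For $(\delta,\rho)\in\mathcal D$ and $x>0$, we use the abbreviations
\begin{equation}\label{eq:coord}
y=\rho/x,\qquad\xi=\delta_1x,\qquad\eta=\delta_2y,\qquad\nu=\delta_1\delta_2\rho,
\end{equation}
and likewise $y',\xi',\eta'$ for a second variable $x'$. A $2\times2$ matrix kernel on $L^2((0,\infty),\dd x/x)\otimes\C^2$, with indices $\mu,\mu'=\pm1$, is called \emph{admissible} if
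\begin{equation}\label{eq:adm}
\mathcal K_{\mu\mu'}(x,x')=\frac{c_\mu}{2\pi}\,v_\mu(x)\Big[\mathbf 1_{\mu=\mu'}\,\frac{x'-x}{x'+x}+\Gamma_{\mu\mu'}(\xi,\eta,\xi',\eta',\nu)\Big]v_{\mu'}(x'),
\end{equation}
where $v_\mu=\psi(\xi)\psi(\eta)e^{-U_\mu}$ and the following conditions hold.
\begin{enumerate}
\item[(a)] $c_\mu\in\{1,-1\}$, and $\Gamma_{\mu\mu'}$ is smooth on $[0,\infty)^4\times[0,\frac14]$.
\item[(b)] $U_\mu=xV_\mu+y\tilde V_\mu$, where $V_\mu,\tilde V_\mu$ are smooth functions of $(\xi,\eta,\delta,\nu)\in\R^2\times[0,\frac12]^2\times[0,\frac14]$, invariant under $(\xi,\eta)\mapsto(-\xi,-\eta)$.
\item[(c)] $\Re U_\mu\geq c(x+y)-C$ whenever $\xi,\eta\leq2$.
\end{enumerate}
Its determinant $\det(I+\mathcal K)$ is a function on $\mathcal D$.

\begin{prop}\label{prop:fred}
For each $\omega=\pm1$, there are admissible kernels whose determinants $D_\omega$, $D_\omega^0$, $D_\omega^1$ have the following property. If $a,b\geq0$ are integers with $(-1)^a=(-1)^b=\omega$, if $\nu\leq1/4$, and if
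\begin{equation}\label{eq:param}
\delta_1=\frac1{a+2},\qquad\delta_2=\frac1{b+2},\qquad\rho=(a+2)(b+2)\nu,
\end{equation}
then
\[
\sum_{n\geq2\text{ even}}\Phi_n=D_\omega(\delta,\rho)-1,\qquad\sum_{n\text{ odd}}\Phi_n=D^1_\omega(\delta,\rho)-D^0_\omega(\delta,\rho).
\]
\end{prop}

\begin{proof}
Put $x=e^{-t}/\delta_1$. Then $\xi=e^{-t}$, $\eta=e^{t-\ell}$ and
\begin{equation}\label{eq:tanh}
\tanh\frac{t-t'}2=\frac{x'-x}{x'+x}=\frac{y-y'}{y+y'} .
\end{equation}
For $0<|\phi|\leq\pi/2$, the product \eqref{eq:Bprod} gives $B(t+\ii\phi)=\exp(-\xi\Lambda_\phi(\xi,\eta,\nu))$, where
\[
\Lambda_\phi(\xi,\eta,\nu)=\frac2\xi\sum_{j=0}^\infty\Big[\artanh\big(\nu^{2j}e^{-\ii\phi}\xi\big)+\artanh\big(\nu^{2j}e^{\ii\phi}\xi\eta^2\big)\Big].
\]
This function is smooth on $\R^2\times[0,\frac14]$ and even in $\xi$ and in $\eta$, and $\Lambda_\phi(0,0,0)=2e^{-\ii\phi}$. The sign of $\Re\artanh z$ is that of $\Re z$. Hence $\Re\Lambda_{\pi/4}\geq c$ on $[0,2]^2\times[0,\frac14]$, while $\Lambda_{\pm\pi/2}$ is purely imaginary. Define
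\begin{equation}\label{eq:U}
2U_1=(1-2\delta_1)\,x\,\Lambda_{\pi/4}(\xi,\eta,\nu)+(1-2\delta_2)\,y\,\Lambda_{\pi/4}(\eta,\xi,\nu),\qquad U_{-1}=\overline{U_1}.
\end{equation}
Condition (b) is clear. Condition (c) holds because $(1-2\delta_1)x=x-2\xi\geq\max(0,x-4)$ for $\xi\leq2$, and similarly for $y$.

Under \eqref{eq:param}, we have $(1-2\delta_1)x=a\xi$ and $(1-2\delta_2)y=b\eta$. So
\[
e^{-2U_1}=B\big(t+\tfrac{\ii\pi}4\big)^aB\big(\ell-t+\tfrac{\ii\pi}4\big)^b .
\]
Since $B$ is odd and antiperiodic, it follows that $W(\mu t)=\omega_\mu e^{-2U_\mu}$ for all real $t$, where $\omega_1=\omega$ and $\omega_{-1}=1$. For $\nu\leq1/4$, the function $t\mapsto\psi(\xi)^2\psi(\eta)^2$, its reflection in $t=0$, and their translates by $2\ell\Z$ form a partition of unity. The integrand of $\Phi_n$ is $2\ell$-periodic in each variable, and therefore
\begin{equation}\label{eq:twolines}
\Phi_n=\frac1{n!}\Big(\frac\gamma{2\pi}\Big)^n\sum_{\mu_1,\dots,\mu_n}\int_{\R^n}\prod_{i<j}B(\mu_it_i-\mu_jt_j)^2\prod_{j=1}^n\omega_{\mu_j}v_{\mu_j}(x_j)^2\,\dd t_j .
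\end{equation}

By \eqref{eq:pf} and \eqref{eq:BT}, the $n$th term of the Fredholm series of
\[
\mathcal K_{\mu\mu'}=\frac{\mu\omega_\mu}{2\pi}\,v_\mu(x)\,T_{2\ell}(t-\mu\mu't')\,v_{\mu'}(x')
\]
equals $\Phi_n$ for even $n$ and vanishes for odd $n$. This kernel is admissible, since \eqref{eq:T} gives
\begin{equation}\label{eq:blocks}
\begin{aligned}
T_{2\ell}(t-t')&=\tanh\tfrac{t-t'}2+Q(\nu\xi\eta',\nu^2)-Q(\nu\xi'\eta,\nu^2),\\
T_{2\ell}(t+t')&=1-Q(\xi\xi',\nu^2)-Q(\eta\eta',\nu^2).
\end{aligned}
\end{equation}
We let $D_\omega$ be its determinant.

For the odd terms, apply \eqref{eq:pf} to the $n+1$ points $-\ii\pi/2,t_1,\dots,t_n$. With the matrix $\mathbf B=[B(t_i-t_j)]$ and the column $\mathbf h=[B(t_j+\ii\pi/2)]$, the bordered determinant is
\[
\det(\mathbf B+\mathbf h\mathbf h^{T})-\det\mathbf B=\mathbf 1_{n\text{ odd}}\prod_{j}\mathbf h_j^2\prod_{i<j}B(t_i-t_j)^2 .
\]
Put $h_\mu(x)=B(t+\ii\mu\pi/2)=\exp(-\delta_1x\Lambda_{\mu\pi/2})$, so that $B(\mu t+\ii\pi/2)=\mu h_\mu(x)$. For $\iota=0,1$, let $D_\omega^\iota$ be the determinant of
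\[
\frac{\mu\omega_\mu}{2\pi}\,\frac{v_\mu(x)}{h_\mu(x)}\Big[T_{2\ell}(t-\mu\mu't')+\iota\gamma\mu'h_\mu(x)h_{\mu'}(x')\Big]\frac{v_{\mu'}(x')}{h_{\mu'}(x')} .
\]
These kernels are admissible, with $U_\mu-\delta_1x\Lambda_{\mu\pi/2}$ in place of $U_\mu$, because $\gamma$ is smooth in $\nu$ by \eqref{eq:Bprod}. By \eqref{eq:twolines}, the difference of their Fredholm series is the sum of the odd $\Phi_n$.
\end{proof}

\section{Determinants and their asymptotics}\label{sec:det}

A function $f(\delta,\rho)$ with values in a Banach space is \emph{expandable to order $m$} if there are polynomials $P_j(\delta,\cdot)$, with coefficients smooth in $\delta\in[0,\frac12]^2$, such that
\[
\partial_\delta^\alpha(\rho\partial_\rho)^i\Big(f-\sum_{j=0}^m\rho^{j/2}P_j(\delta,\log\rho)\Big)=O(\rho^{m/2+1/4}),\qquad\rho\to0,\quad|\alpha|+i\leq m,
\]
uniformly in $\delta$. It is \emph{expandable} if this holds for all $m$. If $f$ is also bounded as $\rho\to0$, then $P_0$ contains no logarithm. In this section, $L=\log(1/\rho)$.

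As $\rho\to0$, an admissible kernel resembles the convolution with $\tanh(t/2)$ on two intervals of length $L$. For a single interval, this comparison is familiar from the short-distance analysis of the scaling functions, cf.~\cite{tracy}. The passage to a determinant on a fixed space, made below, is similar in spirit to the decomposition of tau functions in \cite{gl}.

\subsection{A convolution operator}

Define operators on $L^2(0,L)$ by
\[
(\mathcal T_\pm g)(\theta)=g(\theta)\pm\frac1{2\pi}\int_0^LT_L(\theta-\theta')g(\theta')\,\dd\theta'.
\]
They are transposes of each other. By the Fourier series \eqref{eq:four}, the functions $e^{\ii\lambda\theta}$, $\lambda\in\frac\pi L(2\Z+1)$, are eigenvectors with eigenvalues $1\pm(\ii\sinh\pi\lambda)^{-1}$. Using \eqref{eq:kprod} with the conjugate nomes $e^{-2\pi^2/L}$ and $\rho^{1/2}$, we obtain
\begin{equation}\label{eq:detT}
\det\mathcal T_\pm=\prod_{\lambda>0}\coth^2\pi\lambda=\frac12\,\rho^{-1/8}\prod_{j=1}^\infty\Big(\frac{1+\rho^{j-1/2}}{1+\rho^j}\Big)^2 .
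\end{equation}
The eigenvalues of $\mathcal T_+^{-1}$ are $1-(1+\ii\sinh\pi\lambda)^{-1}$. Since $1+\ii\sinh\pi\lambda=2\cosh^2\frac\pi2(\lambda+\frac\ii2)$, the function $(1+\ii\sinh\pi\lambda)^{-1}$ is the Fourier transform of
\[
R(\theta)=\frac{\theta e^{\theta/2}}{\pi^2\sinh\theta}.
\]
In particular, $R>0$ and $\int_\R R=1$. If $\tilde g$ is the $L$-antiperiodic extension of $g$ to $\R$, then
\begin{equation}\label{eq:inv}
\mathcal T_+^{-1}g=g-R*\tilde g .
\end{equation}

The next lemma is an elementary case of the push-forward theorem \cite{melrose}.

\begin{lem}\label{lem:simplex}
Let $d\geq1$, let $\Pi$ be a monomial on $\R^d$, and for $F\in C^\infty([0,1]^d)$ put
\[
\Psi(\theta)=\Pi(\theta)F(e^{-\theta_1/2},\dots,e^{-\theta_d/2}),\qquad
I[\Psi]=\int_{\substack{\theta_1,\dots,\theta_d\geq0\\ \theta_1+\dots+\theta_d=L}}\Psi\,\dd\theta_1\cdots\dd\theta_{d-1}.
\]
Then $I[\Psi]$ is expandable. For each order, the coefficients and the constants in the remainder estimates are bounded by $C\|F\|_{C^l}$, with $C$ and $l$ independent of $F$.
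\end{lem}

\begin{proof}
For $d=1$, $I[\Psi]=\Psi(L)$ and the claim is Taylor's formula. Let $d\geq2$. The Laplace transform of $I[\Psi]$ in $L$ is obtained by applying to $F$ the tensor product of $d$ functionals of the form
\[
\varphi\mapsto\int_0^\infty\theta^i\varphi(e^{-\theta/2})e^{-z\theta}\,\dd\theta .
\]
Expand $\varphi$ at $0$ and integrate the remainder once by parts. This shows that such a functional is meromorphic in $z$ with poles in $-\frac12\N_0$. In each vertical strip it is continuous in some $C^l$ norm, with norm $O(|z|^{-1})$ as $|\Im z|\to\infty$. So the Laplace transform is $O(|z|^{-2})$, and we may move the contour of the inversion formula to $\Re z=-m/2-1/4$. This gives the expansion without derivatives.

Finally, $\partial_LI[\Psi]=I[\partial_{\theta_d}\Psi]+I[\Psi|_{\theta_d=0}]$. Hence every derivative has an expansion of the same kind, and integration shows that it is the differentiated one.
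\end{proof}

For a function $f$ on $[0,1]^2$, let $(\mathcal Jf)(\theta)=f(e^{-\theta},e^{\theta-L})$, $0<\theta<L$. This is the restriction of $f$ to the hyperbola $xy=\rho$.

\begin{lem}\label{lem:res}
For every $m$ and all sufficiently large $l$, the bilinear forms
\[
\mathcal M^\pm_\rho(f,g)=\int_0^L(\mathcal Jf)\,(\mathcal T_\pm^{-1}\mathcal Jg)\,\dd\theta
\]
on the Sobolev space $H^l([0,1]^2)$ are bounded as $\rho\to0$ and expandable to order $m$ in norm.
\end{lem}

\begin{proof}
Since $\mathcal M_\rho^-(f,g)=\mathcal M_\rho^+(g,f)$, it suffices to treat the upper sign. By \eqref{eq:inv}, $\mathcal T_+^{-1}$ has norm at most $2$ on $L^1(0,L)$. As $\int R=1$, we also have $\|\mathcal T_+^{-1}1\|_{L^1}\leq2\int|\theta|R(\theta)\,\dd\theta$. Moreover, $\|\mathcal Jg-g(0,0)\|_{L^1}\leq C\|g\|_{C^1}$. Thus $|\mathcal M_\rho^+(f,g)|\leq C\|f\|_{C^0}\|g\|_{C^1}$.

For the expansion, write
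\[
\mathcal M_\rho^+(f,g)=\int_0^L\mathcal Jf\,\mathcal Jg\,\dd\theta-\int_0^L\!\!\int_0^L\mathcal Jf(\theta)\sum_{j\in\Z}(-1)^jR(\theta-\theta'+jL)\,\mathcal Jg(\theta')\,\dd\theta\,\dd\theta'.
\]
Lemma~\ref{lem:simplex} with $d=2$ applies to the first integral. In the part $\theta>\theta'$ of the second, put $\theta_1=\theta'$, $\theta_2=\theta-\theta'$, $\theta_3=L-\theta$ and $z_i=e^{-\theta_i/2}$. The factors containing $f$ and $g$ are smooth functions of $z_1,z_2,z_3$, and the sum over $j$ equals
\begin{equation}\label{eq:Rsum}
\sum_{j\geq0}(-1)^j\big[R(\theta_2+jL)-R(-\theta_1-\theta_3-jL)\big],\qquad L=\theta_1+\theta_2+\theta_3 .
\end{equation}
For $\theta\geq0$, each of $R(\pm\theta)$ has the form $\theta\varphi_1(e^{-\theta/2})+\varphi_2(e^{-\theta/2})$ with $\varphi_i\in C^\infty([0,1])$ and $\varphi_i(0)=0$. Only large $L$ matters, so we may multiply \eqref{eq:Rsum} by the cutoff $\psi(4z_1z_2z_3)$. The series then converges with all derivatives, and it is a combination of $1,\theta_1,\theta_2,\theta_3$ with coefficients smooth in $z\in[0,1]^3$. So Lemma~\ref{lem:simplex} applies with $d=3$. The part $\theta<\theta'$ is the same with $R$ reflected and $f,g$ interchanged. The Sobolev embedding theorem completes the proof.
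\end{proof}

\subsection{Admissible kernels}

\begin{prop}\label{prop:det}
Let $D$ be the determinant of an admissible kernel.
\begin{enumerate}
\item[\upshape(i)] $D$ is smooth on $\mathcal D$, and $D-1$ and all its derivatives are $O(e^{-c\sqrt\rho})$ as $\rho\to\infty$.
\item[\upshape(ii)] $\rho^{1/4}D$ is expandable and bounded as $\rho\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Proof of (i): Applied to \eqref{eq:adm} at fixed $x,x'$, the operators $\partial_{\delta_1}$, $\partial_{\delta_2}$ and $\rho\partial_\rho$ produce factors bounded by polynomials in $x,y,x',y'$. By (c), the kernel and each such derivative are therefore $O(e^{-c(x+y+x'+y')/2})$. By Hadamard's inequality, a derivative of order $i$ of the $n$th term of the Fredholm series is at most
\[
\frac{n^{i+n/2}}{n!}\Big(C_i\int_0^\infty e^{-c(x+\rho/x)}\frac{\dd x}x\Big)^n .
\]
The integral is locally bounded for $\rho>0$ and is $O(e^{-c\sqrt\rho})$ at infinity. Summation over $n\geq1$ proves (i).

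Proof of (ii): Let $\rho\leq1/2$. Split each of the two half-lines into the \emph{core} $\{x\leq1,\,y\leq1\}$ and the two \emph{tails} $\{x>1\}$ and $\{y>1\}$. A tail is identified with $(1,\infty)$ by means of $x$ or $y$, respectively. A core is identified with $(0,L)$ by $x=e^{-\theta}$, $y=e^{\theta-L}$. Let $\mathcal T$ act as $\mathcal T_\pm$, with the sign $c_\mu$, on the core with index $\mu$, and as the identity on the tails. Put $\mathcal A=I+\mathcal K-\mathcal T$.

We claim that every block of the kernel of $\mathcal A$ is the restriction of a function which is jointly smooth in $(\delta,\rho)\in[0,\frac12]^3$, in the core variables $(x,y)\in[0,1]^2$, now regarded as independent, and in the tail variables. We also claim that all derivatives of this function decay exponentially in the tail variables.

For the terms containing $\Gamma_{\mu\mu'}$, this follows from (a)--(c). It also holds for the remaining term if one of the two points lies in a tail, because then one of the two fractions in \eqref{eq:tanh} has a denominator at least $1$. Suppose that both points lie in the same core. There $\psi(\xi)=\psi(\eta)=1$, and by \eqref{eq:T} the term in question is $c_\mu/2\pi$ times
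\[
\big(e^{-U_\mu(x,y)-U_\mu(x',y')}-1\big)\tanh\tfrac{\theta-\theta'}2-Q(xy',\rho)+Q(x'y,\rho).
\]
By (b), $U_\mu$ is a smooth odd function of $(x,y)\in\R^2$. So the first factor vanishes for $(x',y')=(-x,-y)$, and hence equals $(x+x')\varphi_1+(y+y')\varphi_2$ with functions $\varphi_i$ smooth in all variables and parameters. By \eqref{eq:tanh}, its product with the hyperbolic tangent is $(x'-x)\varphi_1+(y-y')\varphi_2$. This proves the claim.

Fix $m$, choose $l\geq2$ by Lemma~\ref{lem:res}, and let
\[
\mathcal H=H^l([0,1]^2)^{\oplus2}\oplus L^2((1,\infty),\dd x/x)^{\oplus4}.
\]
This space does not depend on $\delta$ or $\rho$. Extend $\mathcal J$ to $\mathcal H$ as the identity on the tails, and let $\mathcal J^T$ be its transpose, with values in the dual $\mathcal H'$. The claim says that $\mathcal A=\mathcal J\hat{\mathcal A}\mathcal J^T$, where $\hat{\mathcal A}:\mathcal H'\to\mathcal H$ has a smooth and rapidly decreasing kernel. Such an operator is of trace class, with trace norm bounded by finitely many seminorms of the kernel. Hence $\hat{\mathcal A}$ is a smooth function of $(\delta,\rho)\in[0,\frac12]^3$ in the trace norm. By the multiplicativity and cyclicity of determinants,
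\[
D=\det\mathcal T\cdot\det\big(I+\hat{\mathcal A}\,\mathcal J^T\mathcal T^{-1}\mathcal J\big),
\]
where the last determinant is taken in $\mathcal H$.

By \eqref{eq:detT}, $\rho^{1/4}\det\mathcal T$ is a holomorphic function of $\rho^{1/2}$. The operator $\mathcal J^T\mathcal T^{-1}\mathcal J:\mathcal H\to\mathcal H'$ is given by the forms $\mathcal M_\rho^\pm$ on the cores and is constant on the tails. By Lemma~\ref{lem:res}, its product with $\hat{\mathcal A}$ is expandable to order $m$ in the trace norm, and the leading term contains no logarithm. The map $\det(I+\cdot)$ is entire on the trace class, with derivatives bounded on bounded sets \cite[Chp.~3]{simon}. Taylor's formula around the leading term now shows that $\rho^{1/4}D$ is bounded and expandable to order $m$.
\end{proof}

\section{The case $|s|>1$}\label{sec:low}

\subsection{The scaling limit}

For $\Re z>0$, let $g_0=1$ and
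\[
g_n(z)=\frac1{n!\,(2\pi)^n}\int_{\R^n}\prod_{i<j}\tanh^2\frac{t_i-t_j}2\prod_{j=1}^ne^{-z\cosh t_j}\,\dd t_j,
\]
and put
\[
G_-=\sum_{n\geq0\text{ even}}g_n,\qquad G_+=\sum_{n\text{ odd}}g_n .
\]
For $z>0$, these are the scaling functions of the physical critical point, which are expressed in \cite{wmtb} through a Painlev\'e~III transcendent. Estimating the hyperbolic tangents by $1$ gives
\begin{equation}\label{eq:Gbound}
|G_-(z)-1|+|G_+(z)|\leq\exp\big(\pi^{-1}\mathrm K_0(\Re z)\big)-1,
\end{equation}
where $\mathrm K_0$ is the Macdonald function. So $G_\pm$ are holomorphic. The right-hand side of \eqref{eq:Gbound} is $O((\Re z)^{-1/\pi})$ at zero and is exponentially small at infinity.

\begin{thm}\label{thm:scaling}
For $r>0$ and $\omega=\pm1$,
\begin{equation}\label{eq:scaling}
D_\omega\big(0,r^2/16\big)=\big|G_-(re^{\ii\pi/4})\big|^2+\omega\,\big|G_+(re^{\ii\pi/4})\big|^2 .
\end{equation}
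Consequently, let $s$ be imaginary with $|s|>1$, and let $|M+N|\to\infty$, $|M-N|\to\infty$ and $\varepsilon|M^2-N^2|\to r^2$, with $\omega=(-1)^{M+N}$ fixed. Then $1+\varepsilon^{-1/4}\mathsf C(M,N)$ converges to the right-hand side of \eqref{eq:scaling}.
\end{thm}

\begin{proof}
Let $a,b\to\infty$ in \eqref{eq:twolines} with $\rho=r^2/16$ fixed, and use the $x_j$ as integration variables. Then $\xi,\eta,\nu\to0$ and $\gamma\to1$. By \eqref{eq:blocks}, the factor $B(\mu_it_i-\mu_jt_j)^2$ tends to $(x_i-x_j)^2/(x_i+x_j)^2$ if $\mu_i=\mu_j$, and to $1$ otherwise. By \eqref{eq:U},
\[
v_\mu(x)^2\to\exp\big(-2e^{-\ii\mu\pi/4}(x+\rho/x)\big),
\]
which equals $\exp(-re^{-\ii\mu\pi/4}\cosh t)$ for $x=\sqrt\rho\,e^{-t}$. Since $|B|\leq1$ and (c) holds, dominated convergence applies to the integrals and to the sum over $n$. We obtain
\[
\Phi_n\to\sum_{j=0}^n\omega^jg_j(re^{-\ii\pi/4})\,g_{n-j}(re^{\ii\pi/4}),
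\]
and summation over even $n$ gives \eqref{eq:scaling}. The second statement follows from \eqref{eq:ff}, \eqref{eq:eps}, Propositions~\ref{prop:cont} and~\ref{prop:fred}, and the continuity of $D_\omega$.
\end{proof}

\subsection{Summation over the lattice}

The sum over $M$ and $N$ is evaluated by the Mellin transform, as is usual for harmonic sums \cite{fgd}.

\begin{lem}\label{lem:sum}
Let $f$ be smooth on $[0,\frac12]^2\times(0,\infty)$ and rapidly decreasing, with all derivatives, as $\rho\to\infty$. Suppose that, for a constant $f_0$, the function $\rho^{1/4}(f-f_0)$ is expandable and bounded as $\rho\to0$. Let $\{w_a\}_{a\geq0}$ be a periodic sequence with mean value $\langle w\rangle$, and put
\[
\Sigma(\nu)=\sum_{a,b\geq0}\varpi_a\varpi_b\,w_aw_b\,f\Big(\frac1{a+2},\frac1{b+2},(a+2)(b+2)\nu\Big).
\]
Then, as $\nu\to0+$,
\[
\Sigma(\nu)\sim\sum_{j=0}^\infty\Big(\alpha_j\log\frac1\nu+\alpha_j'\Big)\nu^{j-1}+\sum_{j=0}^\infty\nu^{j/2-1/4}P_j(\log\nu),
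\]
where the $P_j$ are polynomials, $P_0$ is constant, and
\[
\alpha_0=4\langle w\rangle^2\int_0^\infty f(0,0,\rho)\,\dd\rho .
\]
If $\langle w\rangle=0$ and $f_0=0$, then all $\alpha_j$ and $\alpha_j'$ vanish.
\end{lem}

\begin{proof}
The transform $f^*(\delta,z)=\int_0^\infty f(\delta,\rho)\rho^{z-1}\dd\rho$ continues from $\Re z>1/4$ to a meromorphic function with values in $C^\infty([0,\frac12]^2)$. The poles of $f^*-f_0/z$ lie at the points $1/4-j/2$, $j\in\N_0$, and the one at $1/4$ is at most simple. Since the expansion of $f$ can be differentiated, $f^*$ decreases rapidly as $|\Im z|\to\infty$ in every vertical strip.

Consider the functional
\[
Z(z)[\varphi]=\sum_{a\geq0}\varpi_aw_a\,(a+2)^{-z}\,\varphi\Big(\frac1{a+2}\Big),\qquad\varphi\in C^\infty([0,\tfrac12]).
\]
Insert the Taylor expansion of $\varphi$ at $0$. The polynomial part gives combinations of Hurwitz zeta functions, and the remainder gives a series which converges absolutely in an arbitrarily large half-plane. Hence $Z$ is meromorphic, with at most simple poles at $z=1-j$, $j\in\N_0$, and residues $\varphi\mapsto2\langle w\rangle\varphi^{(j)}(0)/j!$. In each vertical strip, $Z(z)$ is continuous in some $C^l$ norm and grows at most polynomially as $|\Im z|\to\infty$.

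For $\Re z>1$, Fubini's theorem gives
\[
\int_0^\infty\Sigma(\nu)\nu^{z-1}\,\dd\nu=\big(Z(z)\otimes Z(z)\big)\big[f^*(\cdot,z)\big].
\]
The right-hand side is meromorphic and decreases rapidly in vertical strips. So the contour in the inversion formula can be moved arbitrarily far to the left. The poles at $1/4-j/2$ produce the second sum. The poles at $1-j$ have order at most two and produce the first sum. This includes $z=0$, because $Z(z)[1]$ is regular there. The coefficient of $(z-1)^{-2}$ is $\alpha_0$. If $\langle w\rangle=f_0=0$, there are no poles at integers.
\end{proof}

\subsection{Expansion of the susceptibility}

\begin{thm}\label{thm:low}
Let $\varepsilon=1-s^{-4}$. As $s$ tends to $\ii$ or to $-\ii$ non-tangentially from $|s|>1$, each of $\chi_{\rm F}$ and $\chi_{\rm A}$ has an asymptotic expansion \eqref{eq:main}, in which the $P_j$ are polynomials and $P_0$ is constant. The leading coefficients are
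\begin{equation}\label{eq:A0}
A_0^{\rm F}=4\int_0^\infty\big|G_-(re^{\ii\pi/4})-1\big|^2r\,\dd r,\qquad
A_0^{\rm A}=4\int_0^\infty\big|G_+(re^{\ii\pi/4})\big|^2r\,\dd r,
\end{equation}
and both are positive. In particular, as $u$ decreases to $-1$,
\begin{equation}\label{eq:ulaw}
\chi=(1+u)^{-3/2}\Big(2^{7/4}A_0\log\frac1{1+u}+O(1)\Big),
\end{equation}
so \eqref{eq:MS} holds for no constant $A$.
\end{thm}

\begin{proof}
By conjugation and Corollary~\ref{cor:sector}, we may assume that $\sqrt k=\ii\sqrt\kappa$. For $\omega=\pm1$, let
\[
f_\omega(\delta,\rho)=\psi(8\delta_1\delta_2\rho)\big(D_\omega(\delta,\rho)-1\big),
\]
extended by zero outside $\mathcal D$. By Proposition~\ref{prop:det}, it satisfies the hypotheses of Lemma~\ref{lem:sum} with $f_0=-1$. Let $\Sigma_\omega$ be the sum formed with $f_\omega$ and $w_a=\mathbf 1_{(-1)^a=\omega}$, so that $\langle w\rangle=1/2$. For $\nu\leq1/16$, formula \eqref{eq:ff} and Propositions~\ref{prop:cont} and~\ref{prop:fred} give
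\[
\chi_{\rm F}=\varepsilon^{1/4}(\Sigma_1+\Sigma_{-1}),\qquad\chi_{\rm A}=\varepsilon^{1/4}(\Sigma_1-\Sigma_{-1}).
\]
By \eqref{eq:eps}, $16\nu/\varepsilon$ is a holomorphic function of $\varepsilon$ equal to $1$ at the origin. So Lemma~\ref{lem:sum} yields \eqref{eq:main}, with
\[
A_0=16\int_0^\infty\big(f_1\pm f_{-1}\big)(0,0,\rho)\,\dd\rho,
\]
where the upper sign belongs to $\chi_{\rm F}$. Substitute $\rho=r^2/16$ and use \eqref{eq:scaling}. This gives the formula for $A_0^{\rm A}$, and
\[
A_0^{\rm F}=4\int_0^\infty\Big(\big|G_-(re^{\ii\pi/4})\big|^2-1\Big)r\,\dd r .
\]
Now $|G_-|^2-1=|G_--1|^2+2\Re(G_--1)$. The bound \eqref{eq:Gbound} allows us to rotate the ray of integration, so that
\[
\int_0^\infty\big(G_-(re^{\ii\pi/4})-1\big)r\,\dd r=-\ii\int_0^\infty\big(G_-(r)-1\big)r\,\dd r .
\]
This number is purely imaginary, which proves \eqref{eq:A0}.

The functions $G_--1$ and $G_+$ are holomorphic for $\Re z>0$ and positive for $z>0$. Hence neither vanishes identically on the ray $\arg z=\pi/4$, and both integrals are positive. Finally, $k=4u/(1-u)^2$ gives $\varepsilon=\frac12(1+u)^2+O((1+u)^3)$, and \eqref{eq:ulaw} follows.
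\end{proof}

\begin{rem}
The logarithm has the same origin as the one in Dirichlet's divisor problem: the region $0<|M^2-N^2|\leq1/\varepsilon$ contains a number of lattice points of order $\varepsilon^{-1}\log(1/\varepsilon)$. In $\chi_{\rm F}$, it cancels from the two-particle term, for which $\sum_{M,N}F_2\sim(3\pi\varepsilon)^{-1}$ by \cite[Eq.~(1.13)]{ongp}. According to \eqref{eq:A0}, it requires at least two particles on each of the two arcs. This may be why it was not seen in the ferromagnetic series.
\end{rem}

\section{The case $|s|<1$}\label{sec:high}

In the paramagnetic phase, the factor $\ii^{a+b}$ of Proposition~\ref{prop:cont} makes the lattice sum oscillate, and the divergent terms disappear.

\begin{thm}\label{thm:high}
Let $\varepsilon=1-s^4$. As $s$ tends to $\ii$ or to $-\ii$ non-tangentially from $|s|<1$,
\[
\chi_{\rm P}\sim\sum_{j=0}^\infty\varepsilon^{j/2}P_j(\log\varepsilon),
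\]
where the $P_j$ are polynomials and $P_0$ is constant. In particular, $\chi_{\rm P}$ has a finite non-tangential limit at both points.
\end{thm}

\begin{proof}
Again we may take $s=\ii\sqrt\kappa=\ii(1-\varepsilon)^{1/4}$. Let $\Sigma_\omega$ now be the sum of Lemma~\ref{lem:sum} formed with
\[
f=\psi(8\delta_1\delta_2\rho)\big(D_\omega^1-D_\omega^0\big),\qquad w_a=\ii^a\,\mathbf 1_{(-1)^a=\omega}.
\]
By Proposition~\ref{prop:det}, the hypotheses of the lemma hold with $f_0=0$, and $\langle w\rangle=0$ for both values of $\omega$. For $\nu\leq1/16$, formula \eqref{eq:ff} and Propositions~\ref{prop:cont} and~\ref{prop:fred} give
\[
\chi_{\rm P}=(1-\varepsilon)^{-1/4}\varepsilon^{1/4}(\Sigma_1+\Sigma_{-1}).
\]
The claim follows from the last statement of Lemma~\ref{lem:sum} and from \eqref{eq:eps}.
\end{proof}

\appendix
\section{Jacobian elliptic functions}

The classical formulas below can be found in \cite{lawden}. Let $K$ and $K'$ be the complete elliptic integrals of modulus $k$, and let $\tau=\ii K'/K$. In terms of Jacobi's theta functions,
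\begin{equation}\label{eq:theta}
\sqrt k=\frac{\vartheta_2}{\vartheta_3},\qquad2K=\pi\vartheta_3^2,\qquad\sqrt k\,\sn(p,k)=\frac{\vartheta_1(\pi p/2K)}{\vartheta_4(\pi p/2K)} .
\end{equation}
The translation $\tau\mapsto\tau+2$ multiplies $\vartheta_1,\vartheta_2$ by $\ii$ and fixes $\vartheta_3,\vartheta_4$. For $0<k<1$, the conjugate nomes $q=e^{-\pi K'/K}$ and $q'=e^{-\pi K/K'}$ satisfy
\begin{equation}\label{eq:kprod}
1-k^2=\prod_{j=1}^\infty\Big(\frac{1-q^{2j-1}}{1+q^{2j-1}}\Big)^8=16q'\prod_{j=1}^\infty\Big(\frac{1+q'^{\,2j}}{1+q'^{\,2j-1}}\Big)^8 .
\end{equation}

The function $B$ of Section~\ref{sec:neg} is $2\pi\ii$-periodic and $2\ell$-antiperiodic. It has simple zeros on $2\ell\Z+2\pi\ii\Z$, satisfies $B(t+\ii\pi)=1/B(t)$, and is positive on $(0,2\ell)$. These properties determine it, so
\begin{equation}\label{eq:Bprod}
B(t)=\prod_{j=0}^\infty\frac{1-\nu^{2j}e^{-t}}{1+\nu^{2j}e^{-t}}\,\frac{1-\nu^{2j+2}e^{t}}{1+\nu^{2j+2}e^{t}},\qquad
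\gamma=\prod_{j=1}^\infty\Big(\frac{1-\nu^{2j}}{1+\nu^{2j}}\Big)^2 .
\end{equation}
The identity of Palmer and Tracy \cite[Eq.~(5.5)]{pt}, see also \cite[App.~A]{tw}, reads
\begin{equation}\label{eq:pf}
\det\big[B(t_i-t_j)\big]_{i,j=1}^n=\prod_{i<j}B(t_i-t_j)^2,\qquad n\text{ even}.
\end{equation}
It extends to complex $t_j$ as an identity of meromorphic functions. For odd $n$, the determinant vanishes by antisymmetry.

The partial fraction expansion of $\sn$ is used in the following form. The function
\[
Q(z,r)=\sum_{j=0}^\infty(-1)^j\frac{2r^jz}{1+r^jz}
\]
is smooth on $[0,\infty)\times[0,1)$ and satisfies $Q(z,r)+Q(rz,r)=2z/(1+z)$. For $L>0$ and $r=e^{-L}$, put
\begin{equation}\label{eq:T}
T_L(t)=1-Q(e^{-t},r)-Q(re^t,r)=\tanh\frac t2+Q(re^{-t},r)-Q(re^t,r).
\end{equation}
This function is odd, $2\pi\ii$-periodic and $L$-antiperiodic. Its poles are simple and lie on $\ii\pi+L\Z+2\pi\ii\Z$, with residue $2$ at $\ii\pi$. Comparing principal parts, we get
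\begin{equation}\label{eq:BT}
\gamma B=T_{2\ell}.
\end{equation}
Finally, $T_L'$ is the antiperiodization of $\frac12\cosh^{-2}(t/2)$, whose Fourier transform is $2\pi\lambda/\sinh\pi\lambda$. This gives the Fourier series of $\sn$ in the form
\begin{equation}\label{eq:four}
\frac1{2\pi}\int_0^LT_L(t)e^{-\ii\lambda t}\,\dd t=\frac1{\ii\sinh\pi\lambda},\qquad\lambda\in\frac\pi L(2\Z+1).
\end{equation}

\end{document}
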